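\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Ap}{\operatorname{Ap}}
\newcommand{\fr}{\operatorname{Fr}}
\newcommand{\mult}{\operatorname{Mult}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ceil}[1]{\lceil #1 \rceil}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}

\title{Sharp counts of numerical semigroups by Frobenius number and multiplicity}
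\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li proved that, for fixed depth $q\ge 3$, the number $N(f,m)$ of numerical semigroups with Frobenius number $f$ and multiplicity $m$ equals an explicit product $M(f,m)$ up to a factor $e^{o(m)}$, and asked for the size of this factor. We show that it is bounded, and we prove an asymptotic formula for $N(f,m)$. When $f/m$ stays away from the integers, the formula holds for all depths up to a constant times $\sqrt{m/\log m}$. With no restriction on the depth $q\ge3$, we show that $\log(2N/M)$ has order $\min\{q,\sqrt m\}$. Consequences include asymptotic formulas for the number of depth-$q$ semigroups with given Frobenius number or given multiplicity, a refinement of Backelin's theorem, and a volume estimate for the polytope of subadditive functions on $\ZZ/m\ZZ$.
\end{abstract}

\maketitle

\section{Introduction}

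A \emph{numerical semigroup} is an additive submonoid $\Lambda\subseteq\NN_0$ that omits only finitely many nonnegative integers. Its \emph{Frobenius number} $f$ is the largest integer it omits, its \emph{multiplicity} $m$ is its least positive element, and its \emph{depth} is $q:=\ceil{(f+1)/m}$. We write $\cS(f,m)$ for the set of numerical semigroups with the given invariants, and $N(f,m):=\#\cS(f,m)$.

In 1990, Backelin~\cite{backelin} proved that the number $\fr(f)$ of numerical semigroups with Frobenius number $f$ is asymptotic to $C_\eps2^{f/2}$, where $\eps\in\{0,1\}$ is the parity of $f$. Almost all of these semigroups have depth $2$ or $3$. Their statistics were studied by Singhal~\cite{singhal} and, recently, by Bras-Amor\'os, Kaplan, and Singhal~\cite{bks}.

In depth $2$ the count is elementary: $N(f,m)=2^{f-m-1}$. For larger depth, the strongest estimate we know of is due to Li. Put $c_q:=\sqrt{\floor{(q+2)^2/4}}$.

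\begin{theorem}[{Li~\cite[Thm.~1.3]{li}}]\label{thm:li}
Fix $q\ge3$. If $f=(q-1)m+j$ with $0<j<m$, then $N(f,m)=c_q^{\,j}\,c_{q-1}^{\,m-j}\,e^{o(m)}$.
\end{theorem}

Li asks for the true size of the factor $e^{o(m)}$, and leaves open whether it is bounded even for $q=3$; see~\cite[\S6.1]{li}.

In this paper, we answer this question and remove the assumption that $q$ is fixed. Throughout, $m\ge2$ and $f=(q-1)m+j$ with $q\ge3$ and $0<j<m$. We set
\[
\nu:=\ceil{q/2},\qquad \beta:=1+1/\nu,\qquad \eps:=f-2\floor{f/2},\qquad M(f,m):=\beta^{\eps/2}\,c_q^{\,j-2}\,c_{q-1}^{\,m-j}.
\]
We will see that $M(f,m)$ is the number of semigroups in $\cS(f,m)$ whose only elements in $[0,f/2]$ are multiples of $m$. This is the family behind Li's lower bound. The letters $c$ and $C$ denote positive absolute constants, which may change between occurrences. Our first result covers all $f$ and $m$ at once.

\begin{theorem}\label{thm:uniform}
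We have
\[
\tfrac12\,e^{c\min\{q,\sqrt m\}}\le\frac{N(f,m)}{M(f,m)}\le e^{C\min\{q,\sqrt m\}}.
\]
\end{theorem}

In particular, the factor $e^{o(m)}$ in Theorem~\ref{thm:li} is $\Theta_q(1)$. Our second result gives its limiting value. For an integer $\tau\ge1$, define
\begin{equation}\label{eq:gamma}
\gamma_{\nu,\eps}(\tau):=\beta^{-\tau}\sum_{\substack{X\subseteq\{-\tau+1,\dots,\tau\}\\ \eps\notin X+X}}\nu^{-\#X}\,\beta^{-\#\{z\in X+X\,:\,z<\eps\}}.
\end{equation}

\begin{theorem}\label{thm:asymptotic}
As $\tau\to\infty$, the quantity $\gamma_{\nu,\eps}(\tau)$ increases to a finite limit $\gamma_{\nu,\eps}$. Moreover:
\begin{itemize}
\item[(i)] If $\rho:=\min\{j,m-j\}$ is at least $Cq^2\log q$, then
\[
N(f,m)=\bigl(1+O(e^{-c\rho/q^2})\bigr)\,\gamma_{\nu,\eps}\,M(f,m),
\]
with an absolute implied constant.
\item[(ii)] If $q$, $\eps$, and one of $j$ and $m-j$ are fixed, then $N(f,m)/M(f,m)$ tends to a finite positive limit as $m\to\infty$.
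\end{itemize}
\end{theorem}

For fixed $q$, the two parts together describe $N(f,m)$ asymptotically in the whole range of Theorem~\ref{thm:li}. When $j/m$ is bounded away from $0$ and $1$, part~(i) allows $q$ to grow up to $c\sqrt{m/\log m}$. This is best possible apart from the logarithm. Indeed, Theorem~\ref{thm:uniform} with $m\to\infty$ gives $\gamma_{\nu,\eps}\ge\frac12e^{cq}$, so the same theorem shows that the formula fails for $q\ge C\sqrt m$.

The formula rests on the following description of a typical semigroup.

\begin{theorem}\label{thm:typical}
Let $\tau\ge Cq^2\log q$ be an integer. The proportion of semigroups in $\cS(f,m)$ that contain an element $x\le f/2-\tau$ with $m\nmid x$ is at most $e^{-c\tau/q^2}$.
\end{theorem}

Let $\fr_q(f)$ and $\mult_q(m)$ count the semigroups of depth $q$ with Frobenius number $f$ and with multiplicity $m$, respectively. Li determined these up to factors $e^{o(f)}$ and $e^{o(m)}$ in~\cite[Cors.~1.4 and~1.5]{li}. We obtain their asymptotics.

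\begin{corollary}\label{cor:counts}
Fix $q\ge3$. As $f\to\infty$ in a residue class modulo $\operatorname{lcm}(2,q-1)$, the ratio $\fr_q(f)/c_{q-1}^{f/(q-1)}$ has a finite positive limit. As $m\to\infty$ in a residue class modulo $2$, so does $\mult_q(m)/c_q^m$.
\end{corollary}

\begin{corollary}\label{cor:backelin}
There are real constants $D_0,\dots,D_5$ with $\fr(f)=C_\eps2^{f/2}+(D_{f\bmod 6}+o(1))\,6^{f/6}$.
\end{corollary}

At the other extreme, let $\mathcal P_m$ be the polytope of vectors $x\in[0,1]^{(\ZZ/m\ZZ)\setminus\{0\}}$ that satisfy $x_{i+k}\le x_i+x_k$ whenever $i$, $k$, and $i+k$ are nonzero.

\begin{corollary}\label{cor:volume}
We have $\frac12e^{c\sqrt m}\le2^{m-2}\vol(\mathcal P_m)\le e^{C\sqrt m}$.
\end{corollary}

This is an additive counterpart of the volume estimate for the metric polytope proved by Kozma, Meyerovitch, Peled, and Samotij~\cite{kmps}.

Li's proof, building on Zhu~\cite{zhu}, applies Zhao's homomorphism inequality~\cite{zhao} to the constraints imposed by large gaps of $\Lambda$. We use instead the constraints $s+\Lambda\subseteq\Lambda$ imposed by small elements $s$, sorted into dyadic layers by their distance below $f/2$. A layer with many elements is treated by a greedy container argument of the kind introduced by Kleitman and Winston~\cite{kw}, and a layer with few elements by Janson's inequality. Containers also underlie the solutions of the Cameron--Erd\H{o}s problem by Green~\cite{green} and Sapozhenko~\cite{sapozhenko}, whose answer has a similar shape. Our use of the local lemma for the lower bound follows the idea used for the metric polytope in~\cite{kmps}.

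\subsection*{Outline}
Section~\ref{sec:defs} introduces Ap\'ery sets and computes the main term. We prove Theorem~\ref{thm:uniform} in Section~\ref{sec:uniform}, and Theorems~\ref{thm:typical} and~\ref{thm:asymptotic} in Section~\ref{sec:formula}. Section~\ref{sec:count} contains the corollaries and the limiting distribution of the multiplicity. Section~\ref{sec:future} describes what remains open.

\section{Ap\'ery sets and the main term}\label{sec:defs}

In this section, we restate the problem as a count of transversals and record a bound for the number of transversals inside a given set. Intervals are intervals of integers. Classes and congruences are modulo $m$ unless stated otherwise. We abbreviate $N:=N(f,m)$, $M:=M(f,m)$, and
\[
h:=\floor{f/2},\qquad \kappa:=\min\{\nu,\ceil{\sqrt m}\}.
\]
Thus $\nu\ge2$ and $2(\nu-1)m<f<2\nu m$, and $\kappa$ is within a factor $2$ of $\min\{q,\sqrt m\}$.

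\subsection{Ap\'ery sets}
The \emph{Ap\'ery set} $\Ap(\Lambda)$ consists of the least element of $\Lambda$ in each nonzero class. (We omit $0$.) It determines $\Lambda$, and its maximum is $f+m$.

\begin{definition}
A \emph{transversal} is a subset of $(0,f+m]$ that contains $f+m$, has one element in each nonzero class, and contains no multiple of $m$. The classes other than those of $0$ and $f$ are \emph{free}. A \emph{violation} is a triple $(x,y,z)$ with $z\equiv x+y$ and $z>x+y$; we allow $x=y$.
\end{definition}

For a transversal $A$, the set $(A\cup\{0\})+m\NN_0$ is closed under addition exactly when $A$ contains no violation. This gives the following form of Kunz's conditions~\cite{kunz}.

\begin{proposition}\label{prop:kunz}
The map $\Ap$ is a bijection from $\cS(f,m)$ to the set of transversals that lie in $(m,f+m]$ and contain no violation.
\end{proposition}

Let $T\ge0$ be an integer. A violation $(x,y,z)$ in $(h-T,f+m]$ has $x+y\le f$, and therefore
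\begin{equation}\label{eq:windows}
x,y\in(h-T,h+T],\qquad z\in(f+m-2T,f+m].
\end{equation}
In particular, $(h,f+m]$ contains no violation.

\subsection{The main term}
Let $n_i$ be the number of elements of $(h,f+m]$ in class $i$. This interval has $\nu m+w$ elements, where $w:=\ceil{f/2}-(\nu-1)m\in[1,m]$. So $n_i=\nu+1$ for the classes of $h+1,\dots,h+w$, and $n_i=\nu$ for the others. Note that $h+w\equiv f$.

\begin{proposition}\label{prop:M}
We have $c_q=\beta^{1/2}c_{q-1}$ and
\[
M=c_q^{-2}\,c_{q-1}^{\,m}\,\beta^{(j+\eps)/2}=\prod_{i\text{ free}}n_i\le N.
\]
\end{proposition}

\begin{proof}
If $q$ is odd, then $c_{q-1}=\nu$, $c_q=\nu\beta^{1/2}$, and $2w=j+\eps$. If $q$ is even, then $c_{q-1}=\nu\beta^{1/2}$, $c_q=\nu\beta$, and $2w=m+j+\eps$. In both cases the product of all the $n_i$ is $\nu^m\beta^w=c_{q-1}^{\,m}\beta^{(j+\eps)/2}$. The two classes that are not free contribute $(\floor{q/2}+1)(\nu+1)=c_q^2$ to it. Finally, $h\ge m$, so every transversal in $(h,f+m]$ is an Ap\'ery set.
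\end{proof}

\begin{lemma}\label{lem:box}
Let $D$ be a set of integers in distinct free classes, and let $\cC$ be a set of at most $f+m-h+y$ integers, where $y$ is real. The number of transversals $A$ with $D\subseteq A\subseteq D\cup\cC$ is at most $16M(4/\nu)^{\#D}\beta^{y}$.
\end{lemma}

\begin{proof}
On the nonnegative integers, $\ell\mapsto\ell\beta^{-\ell}$ is maximal at both $\nu$ and $\nu+1$. Hence $\ell\le n_i\beta^{\ell-n_i}$ for all integers $\ell\ge0$. Let $\ell_i$ count the elements of $\cC$ in class $i$, and let $J$ be the set of free classes that miss $D$. Then $\sum_{i\in J}(\ell_i-n_i)\le y+(\nu+1)(\#D+2)$, so
\[
\prod_{i\in J}\ell_i\le M\nu^{-\#D}\beta^{\,y+(\nu+1)(\#D+2)}.
\]
The result follows because $\beta^{\nu+1}\le4$.
\end{proof}

\section{Semigroups of arbitrary depth}\label{sec:uniform}

In this section, we prove Theorem~\ref{thm:uniform}. Allowing Ap\'ery elements as small as $h-t$ multiplies the number of transversals by roughly $e^{t/\nu}$. We show that for $t$ much larger than $\nu\kappa$, the constraints imposed by such elements outweigh this gain.

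\subsection{Layers and profiles}
Fix $K:=1000$ and $B:=10^7$. For $t>0$, put
\[
p(t):=\frac{\max\{1,t/m\}}{\nu},\qquad \lambda(t):=\frac{t\,p(t)}{\nu}=\min\{t,m\}\,p(t)^2.
\]
The function $\lambda$ is increasing, and $2\lambda(t)\le\lambda(2t)\le4\lambda(t)$. Let $T_r:=2^rB\nu\kappa$ for $r\ge0$. The definition of $\kappa$ gives $\lambda(T_0)\ge B$, so
\begin{equation}\label{eq:lambda}
\lambda(T_r)\ge2^rB.
\end{equation}
For $r\ge1$, the \emph{layer} $W_r$ is the set of positive integers in $(h-T_r,h-T_{r-1}]$. If $W_r$ is nonempty, then $T_{r-1}<h<\nu m$, and hence
\begin{equation}\label{eq:nonempty}
T_r<2\nu m,\qquad p(T_r)\le2,\qquad m\ge B.
\end{equation}

\begin{definition}
Let $\Lambda\in\cS(f,m)$. The layer $W_r$ is \emph{heavy} if it contains at least $8K/p(T_r)$ elements of $\Ap(\Lambda)$, and \emph{light} otherwise. Let $k$ be the largest index of a heavy layer, with $k=0$ if there is none, and let $E:=\Ap(\Lambda)\cap(0,h-T_k]$. We call $(k,E)$ the \emph{profile} of $\Lambda$. Its \emph{cost} is
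\[
\omega(k,E):=T_k/\nu+\sigma(E),\qquad\text{where}\quad \sigma(E):=\max_{r\ge1}\ \#(E\cap W_r)\,\lambda(T_r).
\]
\end{definition}

We consider only profiles that occur, and we write $N_{k,E}$ for the number of semigroups with profile $(k,E)$. By~\eqref{eq:lambda},
\begin{equation}\label{eq:Esize}
\#E\le\sum_{r\ge1}\sigma(E)/\lambda(T_r)\le\sigma(E)/B.
\end{equation}

\subsection{Heavy layers}

\begin{lemma}\label{lem:heavy}
If $k\ge1$, then $N_{k,E}\le16M(4/\nu)^{\#E}e^{-T_k/(12\nu)}$.
\end{lemma}

\begin{proof}
Write $t:=T_k$, $b:=\max\{0,h-t\}$, $d:=\ceil{8K/p(t)}$, and $\theta:=K\nu$. Given $\Lambda$ with profile $(k,E)$, choose a set $S\subseteq\Ap(\Lambda)\cap W_k$ of size $d$. For $D\subseteq\Ap(\Lambda)$ and $x\in\ZZ$, define
\[
\Gamma(D):=(-\infty,b]\cup\{a-s-nm: a\in D,\ s\in S,\ n\ge1\},\qquad
\delta_D(x):=\#\bigl(\Gamma(D\cup\{x\})\setminus\Gamma(D)\bigr),
\]
where $\Gamma(D\cup\{x\})$ is given by the same formula. If $a-s-nm\in\Lambda$, then $a-m\in\Lambda$, which is false for $a\in\Ap(\Lambda)$. So $\Gamma(D)$ contains no element of $\Lambda$ larger than $b$. Since $s>h-t$ for all $s\in S$, we also have
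\begin{equation}\label{eq:Gamma}
\Gamma(D)\setminus(-\infty,b]\subseteq(h-t,h+t],\qquad \delta_D(x)=0\quad\text{for }x\le f+m-2t.
\end{equation}

\smallskip\noindent\emph{Building a container.}
Start with $D=E\cup S\cup\{f+m\}$. As long as some $x\in\Ap(\Lambda)$ has $\delta_D(x)>\theta$, add it to $D$. Let $R$ be the set of added elements. By~\eqref{eq:Gamma}, we have $R\subseteq(f+m-2t,f+m]$ and $\#R\le2t/\theta$. From now on $D$ is the final set, and
\[
\cC:=\{x\le f+m: x\notin\Gamma(D),\ \delta_D(x)\le\theta\}.
\]
The set $\cC$ is determined by $E$, $S$, and $R$, and $\Ap(\Lambda)\subseteq E\cup\cC$.

\smallskip\noindent\emph{The size of the container.}
Let $L_i$ be the least integer of class $i$ outside $\Gamma(D)$. The set $\Gamma(D)$ is closed under subtracting $m$, and the elements of $S$ lie in distinct classes. Therefore
\begin{equation}\label{eq:delta}
\delta_D(x)=\frac1m\sum_{s\in S}\max\{0,\ x-s-L_{x-s}\},
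\end{equation}
which is nondecreasing along each class.

Every class meets $\cC$. Indeed, if the least element of $\Lambda$ in the class exceeds $b$, then it lies in $\cC$. Otherwise, the element $x$ of the class in $(b,b+m]$ lies in $\Lambda$ and has $\delta_D(x)=0$, so $x\in\cC$. It follows that the part of $\cC$ in class $i$ is a progression $L_i,L_i+m,\dots,U_i$, and $\#\cC=m+\frac1m\sum_i(U_i-L_i)$.

Now sum~\eqref{eq:delta} over $x=U_i$. For each $s$, the class $i-s$ runs over all classes, so
\[
\sum_i\delta_D(U_i)\ge\sum_{s\in S}\frac1m\sum_i(U_i-s-L_{i-s})=\sum_{s\in S}(\#\cC-m-s)\ge d\,(\#\cC-m-h+t/2).
\]
Each term on the left is at most $\theta$, and by~\eqref{eq:Gamma} at most $\min\{2t,m\}$ of them are nonzero. Since $\theta\min\{2t,m\}/d\le\nu\min\{t,m\}p(t)/4=t/4$, we obtain
\[
\#\cC\le m+h-t/4\le f+m-h-t/4.
\]

\smallskip\noindent\emph{Counting.}
The sets $E$, $S$, $R$ are disjoint, and $\log\beta\ge2/(3\nu)$. By Lemma~\ref{lem:box}, each pair $(S,R)$ arises from at most
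\[
16M(4/\nu)^{\#E+\#S+\#R}e^{-t/(6\nu)}
\]
semigroups. To sum over these pairs, we use that for a finite set $V$ and $u\ge0$,
\[
\sum_{X\subseteq V,\ \#X\le u}(4/\nu)^{\#X}\le K^u\Bigl(1+\frac4{K\nu}\Bigr)^{\#V}\le\exp\Bigl(u\log K+\frac{4\,\#V}{K\nu}\Bigr).
\]
For $R$, take $\#V=2t$ and $u=2t/(K\nu)$. For $S$, take $V=W_k$, of size at most $t/2$, and $u=t/(K\nu)$. This value of $u$ is large enough, because~\eqref{eq:lambda} and~\eqref{eq:nonempty} give
\[
d\le\frac{9K}{p(t)}=\frac{9Kt}{\nu\lambda(t)}\le\frac{9Kt}{B\nu}\le\frac{t}{K\nu}.
\]
The two sums together contribute at most $\exp\bigl((3\log K+10)t/(K\nu)\bigr)\le e^{t/(12\nu)}$.
\end{proof}

\subsection{Light layers}
We need the following case of Janson's inequality~\cite[Thm.~2.18(ii)]{jlr}.

\begin{lemma}\label{lem:janson}
Consider a graph with $n$ edges and maximum degree at most $\Delta$. Mark its vertices independently, each with probability at least $\pi$. The probability that no edge has both ends marked is at most $\exp\bigl(-n\pi^2/(1+2\Delta\pi)\bigr)$.
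\end{lemma}

Let $(k,E)$ be a profile with $E\ne\emptyset$, so that $T_k<h$. The \emph{random transversal} $A$ of this profile consists of $E\cup\{f+m\}$ together with an independent uniform element $a_i\in(h-T_k,f+m]$ from each remaining free class $i$. Each $a_i$ has between $\nu$ and $2\nu+1$ possible values. Every semigroup with this profile has its Ap\'ery set among the outcomes. By Lemma~\ref{lem:box}, the number of outcomes is at most
\begin{equation}\label{eq:outcomes}
16M(4/\nu)^{\#E}e^{T_k/\nu}.
\end{equation}

\begin{lemma}\label{lem:light}
There is an absolute constant $\xi\in(0,1/50]$ such that every profile satisfies
\[
N_{k,E}\le16M(4/\nu)^{\#E}\exp\bigl(T_k/\nu-50\xi\,\sigma(E)\bigr).
\]
\end{lemma}

\begin{proof}
If $E=\emptyset$, this follows from Lemma~\ref{lem:box}. Otherwise, by~\eqref{eq:outcomes}, it suffices to show that the random transversal has no violation with probability at most $e^{-50\xi\sigma(E)}$.

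Choose $r$ attaining the maximum in $\sigma(E)$, and set $S:=E\cap W_r$, $t:=T_r$, and $p:=p(t)$. The layer $W_r$ is light, so $\#S<8K/p$. Let $I$ be the set of classes meeting $(h,h+t/2]$, and let $u:=\#I=\min\{t/2,m\}$. By~\eqref{eq:nonempty}, we have $u\ge B$ and $\sigma(E)<8Kp\min\{t,m\}\le32Ku$. Hence~\eqref{eq:Esize} gives $\#E+2\le u/4$.

Put $g:=\ceil{t/(6m)}\le\nu$. Call a class $i$ with random $a_i$ \emph{low} if $a_i\in(h,h+gm]$, and \emph{high} if $a_i\in(f+m-gm,f+m]$. Each of these events has probability at least $g/(2\nu+1)\ge p/15$.

Suppose that $i\in I$ is low and $i+s$ is high for some $s\in S$. We claim that $(a_i,s,a_{i+s})$ is a violation. If $g=1$, then $a_i\le h+t/2$, so $a_i+s\le f<a_{i+s}$. If $g\ge2$, then $(2g-1)m\le3(g-1)m<t/2$, so
\[
a_i+s\le f+gm-t/2\le f+m-gm<a_{i+s}.
\]

Consider the $u\,\#S$ arcs $i\to i+s$ with $i\in I$ and $s\in S$. None is a loop, and every class has in-degree and out-degree at most $\#S$. Discard the arcs that meet one of the $\#E+2$ classes in which no random choice is made. At least $u\,\#S/2$ arcs remain. By averaging, we can split the classes into a left and a right part so that at least $u\,\#S/8$ of the remaining arcs go from left to right. These form a bipartite graph of maximum degree at most $\#S$.

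Mark a left vertex if it is low, and a right vertex if it is high. An edge with both ends marked gives a violation. We apply Lemma~\ref{lem:janson} with $\pi=p/15$, noting that $\pi\,\#S\le K$ and $up^2\ge\lambda(t)/2$. The probability of no violation is at most
\[
\exp\Bigl(-\frac{\#S\,\lambda(t)}{3600(1+2K)}\Bigr)=\exp\Bigl(-\frac{\sigma(E)}{3600(1+2K)}\Bigr).\qedhere
\]
\end{proof}

\subsection{Proof of the uniform estimate}
We first sum over profiles.

\begin{lemma}\label{lem:sum}
We have $\sum_{(k,E)}(4/\nu)^{\#E}e^{-\xi\omega(k,E)}\le e^{C\kappa}$.
\end{lemma}

\begin{proof}
Since $\sum_{r\ge1}2^{-r/2}<3$, inequality~\eqref{eq:lambda} gives
\[
\sigma(E)\ge\frac13\sum_{r\ge1}2^{-r/2}\,\#(E\cap W_r)\,\lambda(T_r)\ge\frac13\sum_{r\ge1}2^{r/2}\,\#(E\cap W_r).
\]
Summing over all subsets $E$ of the union of the layers, and using $\#W_r\le2^{r-1}B\nu\kappa$, we get
\[
\sum_E(4/\nu)^{\#E}e^{-\xi\sigma(E)}\le\exp\Bigl(4B\kappa\sum_{r\ge1}2^{r-1}e^{-\xi2^{r/2}/3}\Bigr)\le e^{C\kappa}.
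\]
The remaining factor $\sum_ke^{-\xi T_k/\nu}\le\sum_ke^{-\xi2^k}$ is bounded.
\end{proof}

\begin{proposition}\label{prop:cost}
For every $y\ge0$, at most $Me^{C\kappa-\xi y}$ semigroups in $\cS(f,m)$ have a profile of cost at least $y$.
\end{proposition}

\begin{proof}
Every profile satisfies
\[
N_{k,E}\le16M(4/\nu)^{\#E}\exp\bigl(2B\kappa-2\xi\,\omega(k,E)\bigr).
\]
For $k=0$ this follows from Lemma~\ref{lem:light}, since $T_0/\nu=B\kappa$. For $k\ge1$, take the geometric mean of Lemmas~\ref{lem:heavy} and~\ref{lem:light} with weights $24/25$ and $1/25$. The resulting exponent is $-T_k/(25\nu)-2\xi\sigma(E)\le-2\xi\omega(k,E)$. If $\omega\ge y$, then $e^{-2\xi\omega}\le e^{-\xi y}e^{-\xi\omega}$, and Lemma~\ref{lem:sum} finishes the proof.
\end{proof}

For the lower bound we use the local lemma~\cite[Lemma~5.1.1]{as} with weights $2\mathbb P(\cB)$, which gives the following statement.

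\begin{lemma}\label{lem:lll}
Consider finitely many events $\cB$, each determined by some variables of an independent family. Suppose that for each $\cB$, the events sharing a variable with $\cB$, including $\cB$ itself, have total probability at most $1/4$. Then none of the events occurs with probability at least $\prod_{\cB}(1-2\mathbb P(\cB))\ge\exp\bigl(-4\sum_{\cB}\mathbb P(\cB)\bigr)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
The upper bound is Proposition~\ref{prop:cost} with $y=0$. Since $N\ge M$, it suffices to prove the lower bound when $\kappa$ exceeds a large absolute constant.

Set $\eta:=1/200$, $T:=\floor{\eta\nu\kappa}$, and $g:=\ceil{2T/m}$. For large $\kappa$ we have $\kappa^2\le2m$, and hence
\[
h-T\ge m,\qquad g/\nu\le\eta,\qquad Tg/\nu^2\le\eta+4\eta^2\le2\eta.
\]
Let $A$ be a uniformly random transversal in $(h-T,f+m]$. Suppose that class $i$ has $y_i$ elements in $(h-T,h]$. Then $y_i\le g\le\nu$, so $1+y_i/n_i\ge2^{y_i/(\nu+1)}$. The number of outcomes is therefore at least
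\[
M\,2^{(T-2g)/(\nu+1)}\ge Me^{\eta\kappa/2}.
\]

To each violation $(x,y,z)$ that can lie in $A$, attach the event that it does. Each window in~\eqref{eq:windows} has $2T$ elements, with at most $g$ in any class. The classes of $x$ and $y$ are free, and both differ from that of $z$. There are three kinds of events.
\begin{itemize}
\item If $x\ne y$ and $z\ne f+m$, the probability is at most $\nu^{-3}$. There are at most $4T^2g$ such events, of total probability at most $8\eta^2\kappa$. At most $6Tg^2$ of them involve a given class, and these have total probability at most $12\eta^2$.
\item If exactly one of $x=y$ and $z=f+m$ holds, the probability is at most $\nu^{-2}$. There are at most $4Tg$ such events, of total probability at most $8\eta$.
\item If both hold, then $2x\equiv f$. There are at most $2g$ such events, each of probability at most $1/\nu$, for a total of at most $2\eta$.
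\end{itemize}
So the events involving a given free class have total probability at most $12\eta^2+10\eta<1/12$. Each event involves at most three free classes, and Lemma~\ref{lem:lll} applies. With Proposition~\ref{prop:kunz}, it yields
\[
N\ge M\exp\bigl(\eta\kappa/2-32\eta^2\kappa-1\bigr)\ge Me^{\eta\kappa/4}.\qedhere
\]
\end{proof}

\section{The asymptotic formula}\label{sec:formula}

In this section, we show that the least Ap\'ery element is rarely far below $f/2$. We then count exactly the semigroups for which it is close.

\subsection{The least Ap\'ery element}
Proposition~\ref{prop:cost} compares a family of semigroups with $M$, and so carries the factor $e^{C\kappa}$. To reach large depths, we compare with $N$ by a switching argument.

\begin{proposition}\label{prop:least}
If $t\ge C\nu\kappa$, then at most $3Ne^{-ct/\nu^2}$ semigroups in $\cS(f,m)$ have $\min\Ap(\Lambda)=h-t$.
\end{proposition}

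\begin{proof}
Put $x:=h-t$, which we may assume is positive, and let $V:=(h+t/4,h+t/2]$. All semigroups $\Lambda$ below have $\min\Ap(\Lambda)=x$. Call $y\in\Ap(\Lambda)\cap V$ \emph{useful} if $x+y\not\equiv0$ and $(x,y)$ is the only pair $u\le v$ in $\Lambda\setminus m\ZZ$ with
\begin{equation}\label{eq:useful}
u+v\equiv x+y,\qquad u+v\le x+y.
\end{equation}
Let $\eta:=10^{-4}$. We split the semigroups into three cases.

\medskip\noindent\textbf{Case 1: At least $t/(100\nu)$ useful elements.}
Join useful elements $y$ and $y'$ when $y'\equiv x+y$. This graph has no loops and has maximum degree at most $2$. Fix an independent set $Y(\Lambda)$ in it of size at least $t/(300\nu)$. For $Z\subseteq Y(\Lambda)$, form $\Lambda_Z$ from $\Lambda$ by deleting $x$ and, for each $y\in Z$, all elements $z\le x+y$ with $z\equiv x+y$.

We claim that $\Lambda_Z\in\cS(f,m)$. The deleted elements are smaller than $f$ and are not multiples of $m$, so only closure needs checking. The element $x$ is not a sum of two positive elements of $\Lambda$, since it is the least element of $\Lambda\setminus m\ZZ$. Suppose that $u,v\in\Lambda_Z$ satisfy~\eqref{eq:useful} for some $y\in Z$. If one of them were a multiple of $m$, the other would have been deleted. So usefulness forces one of them to be $x$, which was also deleted. This proves the claim.

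Next, we can recover $Z$ from $\Lambda_Z$:
\[
Z=\{y\in\Lambda_Z\setminus\{0\}: x+y\notin\Lambda_Z\}.
\]
Indeed, the elements of $Z$ survive because $Y(\Lambda)$ is independent, so they lie in the right side. Conversely, if $y$ lies in the right side, then $x+y\in\Lambda$ was deleted. Hence $y\equiv y'$ and $y\le y'$ for some $y'\in Z\subseteq\Ap(\Lambda)$, and so $y=y'$.

Given $\Lambda_Z$, the semigroup $\Lambda$ is determined by its Ap\'ery elements in the $\#Z$ classes $x+y$. Each of these has at most $2\nu$ possible values. Summing over $\Lambda$ in this case, we obtain
\[
\sum_\Lambda\Bigl(1+\frac1{2\nu}\Bigr)^{\#Y(\Lambda)}=\sum_\Lambda\sum_{Z\subseteq Y(\Lambda)}(2\nu)^{-\#Z}\le N.
\]
So this case contains at most $Ne^{-t/(750\nu^2)}$ semigroups.

\medskip\noindent\textbf{Case 2: Cost at least $\eta t/\nu$.}
By Proposition~\ref{prop:cost}, there are at most $Me^{C\kappa-\xi\eta t/\nu}$ such semigroups.

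\medskip\noindent\textbf{Case 3: Cost less than $\eta t/\nu$ and fewer than $t/(100\nu)$ useful elements.}
Fix the profile $(k,E)$. Then $T_k<\eta t$, so $x=\min E$, and $E':=E\cap(0,h-t/4]$ contains every Ap\'ery element that is at most $h-t/4$. Each layer $W_r$ meeting $E'$ has $T_r>t/4$, and so $\lambda(T_r)\ge\lambda(t)/16$. Since $\lambda(T_r)$ at least doubles with $r$,
\[
\#E'\le32\sigma(E)/\lambda(t)\le32\eta/p(t).
\]
Also $\#E\le t/\nu$ by~\eqref{eq:Esize}.

Let $A$ be the random transversal of this profile, and put $X:=A\cap(0,h+t/2]$. Then $\#(X\setminus E)$ is a sum of independent indicators with mean at most $t/\nu$. By the exponential Markov inequality,
\[
\mathbb P(\#X>4t/\nu)\le e^{(e-1)t/\nu-3t/\nu}\le e^{-t/\nu}.
\]

Call $y\in V$ \emph{blocked} if it is congruent to $0$, $f$, or $-x$, or if $x+y\equiv s+v$ for some $s\in E'$ and some $v\in A$ with $v<y$. If $\#X\le4t/\nu$, the number of blocked elements is at most
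\[
(\#E'\,\#X+3)\ceil{t/m}\le4\,\#E'\,\#X\cdot2\nu p(t)\le1024\eta t.
\]
In that event the number $U$ of unblocked elements of $V$ is at least $t/8$.

If $A=\Ap(\Lambda)$, then every unblocked $y\in A\cap V$ is useful. To see this, let $u\le v$ in $\Lambda\setminus m\ZZ$ satisfy~\eqref{eq:useful}, and let $u',v'$ be the Ap\'ery elements in their classes. Then $u'\le(x+y)/2\le h-t/4$, so $u'\in E'$. Also $u\ge x$, so $v'\le v\le y$. As $y$ is unblocked, $v'=v=y$, and hence $u=x$.

Now reveal the elements of $A$ in increasing order. Whether $y$ is blocked depends only on $A\cap(0,y)$. If $y$ is unblocked, then taking $s=x$ shows that its class is free and contains no smaller element of $A$. So, given the past, $y\in A$ with probability at least $1/(2\nu+1)\ge2/(5\nu)$. Let $U'$ count the unblocked elements of $V$ that lie in $A$. Since $\frac25(1-e^{-1})>\frac14$, iterated conditioning gives $\mathbb E\exp\bigl(U/(4\nu)-U'\bigr)\le1$. Therefore
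\[
\mathbb P\Bigl(U\ge\frac t8,\ U'<\frac t{100\nu}\Bigr)\le\exp\Bigl(\frac t{100\nu}-\frac t{32\nu}\Bigr)\le e^{-t/(50\nu)}.
\]

By~\eqref{eq:outcomes}, the profile contributes at most $32M(4/\nu)^{\#E}e^{T_k/\nu-t/(50\nu)}$ semigroups to this case. The bound on the cost gives $T_k/\nu\le2\eta t/\nu-\xi\omega(k,E)$. So by Lemma~\ref{lem:sum}, the case contains at most $Me^{C\kappa-t/(100\nu)}$ semigroups.

\medskip
If $t/(\nu\kappa)$ exceeds a large enough absolute constant, the bounds in Cases 2 and 3 are each at most $Me^{-ct/\nu}\le Ne^{-ct/\nu^2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
The semigroups in question are those with $\min\Ap(\Lambda)\le h-\tau$. Since $\nu\kappa\le q^2$, we can sum Proposition~\ref{prop:least} over $t\ge\tau$. Their proportion is at most $Cq^2e^{-c\tau/q^2}$. The hypothesis on $\tau$ lets us absorb the factor $Cq^2$ by halving $c$.
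\end{proof}

\subsection{The local count}
Let $N_\tau$ be the number of $\Lambda\in\cS(f,m)$ with $\min\Ap(\Lambda)>h-\tau$. Theorem~\ref{thm:typical} states that
\begin{equation}\label{eq:sandwich}
(1-e^{-c\tau/q^2})N\le N_\tau\le N\qquad\text{for }\tau\ge Cq^2\log q.
\end{equation}
By~\eqref{eq:windows}, whether a transversal in $(h-\tau,f+m]$ contains a violation depends only on its intersection with the two windows
\[
P:=(h-\tau,h+\tau],\qquad Q:=(f+m-2\tau,f+m].
\]

\begin{lemma}\label{lem:generic}
If $\rho=\min\{j,m-j\}\ge8\tau$, then $N_\tau=\gamma_{\nu,\eps}(\tau)\,M$.
\end{lemma}

\begin{proof}
The number $f/2$ is at distance at least $4\tau$ from $m\ZZ$. Hence $h-\tau\ge m$ and $4\tau\le w\le m-4\tau$, and neither window contains a multiple of $m$. Represent the classes by $h+y$ with $y\in[1,m]$. Then $P$ occupies those with $y\in[1,\tau]\cup(m-\tau,m]$, and $Q$ occupies those with $y\in(w-2\tau,w]$.

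So the elements of $P\cup Q$ lie in distinct classes, and each of these classes has exactly $\nu+1$ elements in $(h-\tau,f+m]$. This interval contains $M\beta^\tau$ transversals. In a uniformly random one, $A$, the elements of $(P\cup Q)\setminus\{f+m\}$ appear independently with probability $1/(\nu+1)$.

As $2\tau<m$, every violation has $z=x+y+m$. Let $X:=(A\cap P)-h$. Then $A$ has no violation exactly when it avoids $2h+m+(X+X)$. This means that $\eps\notin X+X$, and that $A$ omits the element $2h+m+z\in Q$ for each $z\in X+X$ with $z<\eps$. Therefore
\[
\frac{N_\tau}M=\beta^\tau\sum_{X:\ \eps\notin X+X}(\nu+1)^{-\#X}\,\beta^{-(2\tau-\#X)}\,\beta^{-\#\{z\in X+X\,:\,z<\eps\}},
\]
which simplifies to~\eqref{eq:gamma}.
\end{proof}

\begin{lemma}\label{lem:boundary}
Fix $\tau$, $q$, $\eps$, and one of $j$ and $m-j$. Then $N_\tau/M$ is constant for all large $m$.
\end{lemma}

\begin{proof}
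Sorting transversals by their intersection $D$ with $P\cup Q$ gives $N_\tau/M=\sum_D\prod_i\phi_i(D)$. Here $D$ ranges over the subsets of $P\cup Q$ that contain $f+m$, contain no violation, and consist of elements larger than $m$ in distinct nonzero classes. The index $i$ ranges over the free classes meeting $P\cup Q$. If $D$ meets class $i$, then $\phi_i(D)=1/n_i$. Otherwise $\phi_i(D)=1-n_i'/n_i$, where $n_i'$ counts the elements of $P\cup Q$ in class $i$ that exceed $h$.

Write $f=bm+r$ with $b$ and $r$ fixed, so that $h=(bm+r-\eps)/2$. Label the elements of $P$ by their offsets from $h$, and those of $Q$ by their offsets from $f+m$. In terms of these labels, all the conditions above, and the numbers $n_i$ and $n_i'$, are determined by the signs of finitely many expressions $um+v$, with $u,v\in\frac12\ZZ$ independent of $m$. Each such sign is eventually constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymptotic}]
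Fix $q$ and $\eps$, and let $\tau\le\tau'$. Apply Lemma~\ref{lem:generic} to any pair $(f,m)$ with these parameters and with $\rho\ge8\tau'$. Since $N_\tau\le N_{\tau'}\le N$, we find that $\gamma_{\nu,\eps}(\tau)\le\gamma_{\nu,\eps}(\tau')$. If $\tau\ge Cq^2\log q$, then~\eqref{eq:sandwich} also places $\gamma_{\nu,\eps}(\tau')$ in the real interval with endpoints
\[
\gamma_{\nu,\eps}(\tau)\qquad\text{and}\qquad(1-e^{-c\tau/q^2})^{-1}\gamma_{\nu,\eps}(\tau).
\]
So the limit $\gamma_{\nu,\eps}$ is finite and lies in this interval.

For~(i), take $\tau=\floor{\rho/8}$. By Lemma~\ref{lem:generic} and~\eqref{eq:sandwich}, the ratio $N/M$ lies in the same interval, which proves the formula.

For~(ii), Lemma~\ref{lem:boundary} and~\eqref{eq:sandwich} show that the upper and lower limits of $N/M$ are finite, and differ by a factor of at most $(1-e^{-c\tau/q^2})^{-1}$. Letting $\tau\to\infty$ shows that they agree. The limit is at least $1$ because $N\ge M$.
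\end{proof}

\section{Counting by Frobenius number or by multiplicity}\label{sec:count}

In this section, we deduce the corollaries by summing our estimates over one of the two invariants.

\subsection{Fixed depth}
Put $\zeta_q:=\beta^{1/2}c_{q-1}^{-1/(q-1)}$. We have $\zeta_q<1$, that is, $\beta^{(q-1)/2}<c_{q-1}$. This is a direct check for $q=3,4$. For $q\ge5$, the left side is less than $e$ and the right side is at least $3$. Equivalently, $c_q^{1/q}$ is decreasing for $q\ge2$, as Li observed. Proposition~\ref{prop:M} gives
\begin{equation}\label{eq:twoforms}
M(f,m)=\beta^{\eps/2}c_q^{-2}\cdot c_{q-1}^{f/(q-1)}\,\zeta_q^{\,j}=\beta^{\eps/2}c_q^{-2}\cdot c_q^{\,m}\,\beta^{-(m-j)/2}.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:counts}]
The number $\fr_q(f)$ is the sum of $N\bigl(f,(f-j)/(q-1)\bigr)$ over $1\le j<f/q$ with $j\equiv f\pmod{q-1}$. Divide by $c_{q-1}^{f/(q-1)}$. By Theorem~\ref{thm:uniform} and~\eqref{eq:twoforms}, the term of index $j$ is $O_q(\zeta_q^{\,j})$. By Theorem~\ref{thm:asymptotic}(ii), it has a positive limit as $f\to\infty$ in the given residue class. Dominated convergence proves the first claim.

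Similarly, $\mult_q(m)=\sum_{r=1}^{m-1}N(qm-r,m)$. After division by $c_q^m$, the term of index $r$ is $O_q(\beta^{-r/2})$. It has a positive limit once the parity of $m$ is fixed.
\end{proof}

The first half of the proof also gives the following, which sharpens the bound $f-(q-1)m=o(f)$ of~\cite[\S5.1]{li}.

\begin{corollary}
Fix $q\ge3$, and choose a uniformly random semigroup of depth $q$ with Frobenius number $f$. As $f\to\infty$ in a residue class modulo $\operatorname{lcm}(2,q-1)$, the variable $f-(q-1)m$ converges in distribution. The limit gives probability $O_q(\zeta_q^{\,j})$ to the value $j$.
\end{corollary}

\subsection{Depth three and Backelin's theorem}
Let $s_\ell:=N(3\ell+2,\ell+1)$ count the \emph{stressed} Kunz words of length $\ell$, in the terminology of Zhu~\cite{zhu}. Li~\cite[\S6.1]{li} plots $6^{-\ell/2}s_\ell$ for $\ell\le56$ and asks how it grows. It converges along each parity class.

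\begin{corollary}\label{cor:stressed}
If $\ell\equiv\eps\pmod2$, then $s_\ell=\bigl(\frac13(3/2)^{\eps/2}\gamma_{2,\eps}+O(e^{-c\ell})\bigr)6^{\ell/2}$.
\end{corollary}

\begin{proof}
By~\cite[\S2.2]{li}, we have
\begin{equation}\label{eq:depth3}
N(2m+j,m)=2^{m-1-j}s_j\qquad(0<j<m).
\end{equation}
Apply Theorem~\ref{thm:asymptotic}(i) with $j=\ell$ and $m=2\ell$, for which $M=(3/2)^{\eps/2}\,6^{\ell/2-1}\,2^\ell$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:backelin}]
The semigroups with $m>f/2$ correspond to the subsets of $(h,f)$, so there are exactly $2^{\floor{(f-1)/2}}$ of them.

By~\eqref{eq:depth3}, $\fr_3(f)$ is the sum of $2^{(f-3j)/2-1}s_j$ over $1\le j<f/3$ with $j\equiv f\pmod2$. Extending the sum to all $j\ge1$ of this parity gives $2^{f/2}$ times a constant that depends only on $\eps$. By Corollary~\ref{cor:stressed}, the added terms are asymptotically geometric. Their sum is asymptotic to $6^{f/6}$ times a constant that depends only on $f\bmod6$. By Corollary~\ref{cor:counts}, $\fr_4(f)$ has an asymptotic formula of this last form as well.

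For $q\ge5$, equation~\eqref{eq:twoforms} gives $M(f,m)\le c_4^{f/4}=3^{f/4}$. By Theorem~\ref{thm:uniform}, these depths together contribute at most $fe^{C\sqrt f}3^{f/4}=o(6^{f/6})$.
\end{proof}

\subsection{Fixed multiplicity}

\begin{proof}[Proof of Corollary~\ref{cor:volume}]
Fix $m$ and let $L\to\infty$ through the integers. By Proposition~\ref{prop:kunz} and its analogue in depth at most $2$, the semigroups with multiplicity $m$ and $f+m\le Lm$ correspond to the points of the shifted lattice $\prod_{i=1}^{m-1}(i+m\ZZ)$ that lie in $Lm\,\mathcal P_m$ and have all coordinates larger than $m$. Their number is $(\vol(\mathcal P_m)+o(1))L^{m-1}$.

On the other hand, each depth $q$ accounts for $m-1$ values of $f$, and $M(f,m)\sim(q/2)^{m-2}$ as $q\to\infty$. So the sum of $M(f,m)$ over the same range of $f$ is asymptotic to $2^{2-m}L^{m-1}$. The depths below $\max\{3,\sqrt m\}$ contribute $O_m(1)$ to both counts, and Theorem~\ref{thm:uniform} applies to the rest with exponent of order $\sqrt m$.
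\end{proof}

\section{Future directions}\label{sec:future}

\subsection{Large depth}
For $q$ beyond $\sqrt{m/\log m}$, we determine $\log(N/M)$ only up to a constant factor. Finding that constant is the analogue of closing the gap between the two volume bounds of~\cite{kmps} for the metric polytope.

\begin{question}
Do $\nu^{-1}\log\gamma_{\nu,\eps}$ and $m^{-1/2}\log\bigl(2^m\vol(\mathcal P_m)\bigr)$ converge? For $j/m$ bounded away from $0$ and $1$, at what depth between $\sqrt{m/\log m}$ and $\sqrt m$ does the formula $N\sim\gamma_{\nu,\eps}M$ first fail?
\end{question}

\subsection{Numerical values}
The finite sums~\eqref{eq:gamma} give lower bounds that converge to $\gamma_{\nu,\eps}$, but the absolute constants in our proofs are too weak to give useful upper bounds. A version of Corollary~\ref{cor:stressed} with good constants would control the tails of the series for $C_0$ and $C_1$. It could then decide whether $\lim_k\fr(2k)/\fr(2k-1)$ is less than $1$, a question of Kaplan discussed in~\cite[\S6.1]{li}. We have also not determined the signs of the constants $D_i$ in Corollary~\ref{cor:backelin}, or shown that they are nonzero.

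\end{document}
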